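# Simple tangles need n log n corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tangle draws a permutation of $n$ elements by paths made of vertical and $45^\circ$ segments. It is *simple* if no two paths cross twice. Bereg, Holroyd, Nachmanson and Pupyrev showed that the number of corners needed by a simple tangle is, in the worst case, between $\Omega(n)$ and $O(n\log n)$. They called closing this gap their principal open problem. We prove that the answer is $\Theta(n\log n)$. The lower bound holds for almost all permutations and for explicit ones such as bit reversal. We also determine the whole trade-off between corners and crossings: if $X$ crossings beyond the minimum are allowed, the number of corners needed is $\Theta\big(n\log(2+\frac{n^2}{n+X})\big)$.

## 1. Introduction

A *tangle* for $\pi\in S_n$ consists of $n$ paths, where path $i$ starts in position $i$ and ends in position $\pi(i)$. In each of finitely many time steps, some disjoint pairs of paths in neighbouring positions swap, and the other paths stay in place. (Some authors use $\pi^{-1}$ here. Reversing time converts between the conventions.)

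A *move* is a maximal sequence of consecutive steps in which a given path goes right, or in which it goes left. With the conventions of [1, 2], the number of corners is exactly twice the number of moves.

Two paths swap an odd number of times exactly when they form an inversion. The *excess* of a tangle is its number of swaps minus the inversion number $\operatorname{inv}(\pi)$. A tangle is *simple* if its excess is zero, that is, if no two paths swap twice. Let $M(\pi,X)$ be the least number of moves in a tangle for $\pi$ with excess at most $X$, and put $M(\pi)=M(\pi,0)$.

Logarithms are to base 2, and all implied constants are absolute.

### Previous results

Bereg, Holroyd, Nachmanson and Pupyrev [1] introduced the problem of minimizing corners and crossings together, and asked for the asymptotic behaviour of $\max_{\pi\in S_n}M(\pi)$. In [2] they proved the following.

- If simplicity is not required, every permutation has a tangle with at most 5 moves per path, and one with at most $4n$ moves in total (Theorems 1 and 2).
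- Every permutation has a simple tangle with at most $\lceil\log n\rceil$ moves per path (Proposition 4).
- Some permutations have $M(\pi)\ge 3n-O(\sqrt n)$ (Proposition 5).

They also showed that, for almost all permutations, a tangle whose corners form only $o(n)$ connected clusters has $\Omega(n\log n)$ corners. They left open whether simple tangles can achieve $O(n)$ moves in total, or even $O(1)$ moves per path, and wrote: "Closing this gap is our principal open problem." Later work on tangles [3, 4] concerns height and feasibility. To my knowledge, no superlinear lower bound on $M(\pi)$ was known.

### New results

**Theorem 1.** We have $\max_{\pi\in S_n}M(\pi)=\Theta(n\log n)$. Moreover, $M(\pi)=\Theta(n\log n)$ for all but an $o(1)$ fraction of $\pi\in S_n$.

In particular, the bound of $\lceil\log n\rceil$ moves per path is optimal up to a constant factor.

The *$\ell$-blocks* of $\{1,\dots,n\}$ are the intervals $\{1,\dots,\ell\},\{\ell+1,\dots,2\ell\},\dots$, of which the last may be shorter. Call $\pi$ *spread* if, for every power of two $\ell\in[n^{2/3},n]$, it maps at most $9\ell^2/n$ elements of any $\ell$-block into any one $\ell$-block. Section 7 shows that almost all permutations are spread, as are bit reversal and the transposition of a square matrix.

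**Theorem 2.** There are constants $c,C>0$ such that, for all sufficiently large $n$, all spread $\pi\in S_n$ and all $X\ge0$,
$$c\,n\log\Big(2+\frac{n^2}{n+X}\Big)\le M(\pi,X)\le C\,n\log\Big(2+\frac{n^2}{n+X}\Big).$$
The upper bound holds for every permutation.

So for a typical permutation, staying within a factor $1+\varepsilon$ of the minimum number of crossings costs $\Theta(n\log(1/\varepsilon))$ corners, for $1/n\le\varepsilon\le1/2$. A drawing with $O(n)$ corners must have $\Omega(n^2)$ unnecessary crossings.

Both lower bounds come from an inequality valid for all tangles. For a uniformly random $i\in\{1,\dots,n\}$, let $H_\ell(\pi)$ be the conditional Shannon entropy of the $\ell$-block containing $\pi(i)$ (the *target block*) given the $\ell$-block containing $i$ (the *source block*).

**Theorem 3.** There is a constant $c>0$ with the following property. If $\pi\in S_n$ has a tangle with $K$ moves and excess $X$, then for every power of two $\ell\le n/4$,
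$$K+n+\frac X\ell\ \ge\ c\,n\,\frac{H_\ell(\pi)^2}{\log(n/\ell)}.$$

### Outline

We encode the route of each path at resolution $\ell$, spending $O(1)$ bits per move on average. Changes between long rests and long moves occur at few places, so they are cheap to encode. The difficulty is a quick reversal of direction. We show that such a reversal costs $O(\log\log(n/\ell))$ bits on average. We then show that reversals are rare enough to absorb this cost, because two paths that make two reversals together usually cross twice. Features smaller than $\ell$ are controlled by averaging over $\ell$.

We use the language of pipe dreams [5, 6], whose relation to tangles was noted in [2]. The conservation law behind Lemma 5 is the one behind the balanced rectangles of [1]. That lemma also resembles the empty-rectangle condition in the geometry of binary search trees [7]. The lower bound uses no outside result except basic properties of entropy [8].

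## 2. Pipe dreams and rectangles

Fix a tangle for $\pi$ with $K$ moves and excess $X$. Extend its paths to all integer times by keeping them stationary. Add a permanently stationary path in every integer position outside $\{1,\dots,n\}$.

For $(i,j)\in\mathbb Z^2$, the *tile* $(i,j)$ consists of the two positions $p=i-j$ and $p+1$ at time $t=i+j+1$. Every position at every time belongs to exactly one tile. We draw the tile as the square $[i,i+1]\times[j,j+1]$ in a plane with coordinates $u$ (east) and $v$ (north).

At time $t+1$, one of the two paths in this tile is in $\{p-1,p\}$ and the other is in $\{p+1,p+2\}$. So one proceeds north to tile $(i,j+1)$, and the other proceeds east to tile $(i+1,j)$. Similarly, one came from the west and one from the south.

Each path thus becomes a *pipe* travelling north and east, and every side of every tile is traversed by exactly one pipe. A tile is a *cross* if its two pipes go straight through it. Otherwise both turn without crossing, and the tile is an *elbow*. The added pipes meet only elbows.

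A *run* is a maximal sequence of consecutive crosses, or of consecutive elbows, along a pipe. A cross run is straight, and is directed east or north. Let $k$ be the total number of cross runs. Call a side shared by a cross and an elbow a *boundary edge*. There are exactly $2k$ boundary edges, one at each end of each cross run.

A cross is *repeated* if its two pipes share another cross.

**Lemma 4.** We have $k\le K$, and there are at most $3X/2$ repeated crosses.

*Proof.* The two paths in a tile at time $t$ may swap with each other just before $t$, just after $t$, or both. Say that the tile owns these swaps. Every swap has exactly one owner, and a tile is a cross exactly when it owns one swap.

Consecutive swaps of a move are owned by consecutive tiles along the pipe. A path reverses direction in a tile that owns two swaps, so such a tile can own only the first or last swap of a move. Hence the crosses arising from one move are consecutive, and $k\le K$.

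Two paths that swap $s\ge2$ times share at most $s$ crosses and contribute $2\lfloor s/2\rfloor\ge 2s/3$ to the excess. This gives the second claim. ∎

Let $R$ be a rectangle of tiles. Equally many pipes enter through its west side and leave through its east side. Hence the number of pipes that enter from the west and leave to the north equals the number that enter from the south and leave to the east. Call this number $\tau(R)$.

**Lemma 5.**

(a) If $R$ is obtained from a rectangle $R'$ by adding $\Delta$ rows and columns in total, then $\tau(R')\le\tau(R)\le\tau(R')+\Delta$.

(b) Suppose that at most $d$ tiles in a finite stretch of a pipe are elbows or repeated crosses. Then the bounding rectangle $R$ of the stretch has $\tau(R)\le d$.

*Proof.* Let $R$ have width $a$ and height $b$. Exactly $a+b$ pipes meet it.

(a) For grid points $z,z'$, let $\operatorname{sep}(z,z')$ be the number of pipes separating them. This function satisfies the triangle inequality and equals 1 on adjacent grid points. The pipes separating the southwest and northeast corners of $R$ are those joining opposite sides of $R$. So the separation of these corners is $a+b-2\tau(R)$.

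On passing from $R'$ to $R$, this separation changes by at most $\Delta$, while $a+b$ increases by $\Delta$. Both inequalities follow.

(b) We may assume that $d$ is an integer. Let $w$ be the pipe. The stretch consists of $a+b-1$ tiles, from the southwest tile of $R$ to the northeast tile. So at least $a+b-1-d$ other pipes cross $w$ exactly once in $R$.

Any west-to-north or south-to-east pipe other than $w$ enters and leaves $R$ on the same side of $w$. It therefore crosses $w$ an even number of times in $R$. There are at least $2\tau(R)-1$ such pipes. Thus $2\tau(R)-1\le d$, and integrality gives $\tau(R)\le d$. ∎

## 3. Cutting the pipes at one scale

Throughout Sections 3–5, fix a power of two $\ell\le n$ and a real number $\lambda\ge2$ such that
$$n/\ell\le2^\lambda,\qquad k\le\lambda n. \tag{1}$$

A run is *long* if it has at least $4\ell$ tiles, and *short* otherwise. The infinite elbow runs at the ends of a pipe are long. A visit of a pipe to a tile is *debris* if it belongs to a short run or if the tile is a repeated cross. Let $D=D_\ell$ be the total number of debris visits. We will prove the following bound.

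**Proposition 6.** Under (1),
$$nH_\ell(\pi)=O\big(k+n\log\lambda+\lambda D/\ell\big).$$

**Flights and waits.** List the long runs of one of the $n$ original pipes in order. For each maximal group of consecutive cross runs in this list, the stretch from the first tile of the group to its last tile is a *flight*. The remaining stretches of the pipe are *waits*. Flights and waits are called *pieces*.

The pieces of a pipe alternate, beginning and ending with a wait. Each has at least $4\ell$ tiles, and there are at most $2k+n$ pieces in all. In a flight, every visit outside the long cross runs is debris. Every wait contains a long elbow run, and every visit outside its long elbow runs is debris. A piece is *clean* if it has at most $\ell$ debris visits.

**Cells.** Group the tiles into $\ell\times\ell$ *cells*. Tile $(i,j)$ lies in cell $(I,J)=(\lfloor i/\ell\rfloor,\lfloor j/\ell\rfloor)$. Exactly $2\ell$ pipes meet a cell, each in fewer than $2\ell$ tiles.

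The first and last tiles of a flight are *checkpoints*. A cell is *marked* if it contains a checkpoint that immediately precedes or follows a clean wait on its pipe. Let $m$ be the number of marked cells.

**Lemma 7.** $m\le25k/\ell$.

*Proof.* Let $p$ be a checkpoint next to a clean wait. For $\ell<\rho\le2\ell$, consider the square ring of tiles at distance exactly $\rho$ from $p$ in the maximum norm. The ring contains a cross, because $p$ is an end of a long cross run.

It also contains an elbow. Indeed, following the wait away from $p$, we reach a long elbow run within $\ell+1$ steps. This run continues until at least $4\ell$ steps from $p$, and hence to distance at least $2\ell$ in the maximum norm.

Each ring is a cycle of adjacent tiles, so it contains at least two boundary edges. Thus the $5\times5$ square of cells centred at a marked cell has at least $2\ell$ boundary edges in its interior. Each of the $2k$ boundary edges is counted at most 25 times. ∎

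**Three kinds of pieces.** A piece is *tame* if it is a clean wait, or a clean flight whose two neighbouring waits are clean. We classify the pieces as follows.

- A piece is *wild* if it is not tame. At most $D/\ell$ pieces are not clean, so at most $3D/\ell$ are wild.
- A piece is *bent* if it is a tame flight with long runs in both directions, east and north.
- Every other tame piece is *straight*.

Let $F$ be the number of bent flights.

## 4. The encoding

The *input* and *output* of a piece are the cells of the checkpoints at its beginning and end. There are two exceptions: the input of the first wait is the pipe's source block, and the output of the last wait is its target block. The output of each piece is the input of the next. Any cell that is the input or output of a tame piece is marked.

A decoder knows the entire tiling and the source block of a pipe, but not the pipe itself. We send one word for each tame piece and one for each maximal string of consecutive wild pieces. From the word and the current input, the decoder will compute the output.

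Every word is self-delimiting. It begins with an $O(1)$-bit header giving its kind and saying whether it is the last word. The totals below are taken over all $n$ pipes.

### Wild pieces

The output of a maximal string of wild pieces is a marked cell or a target block. We name it directly. By (1) and Lemma 7, this takes $O(\lambda)$ bits. The total is
$$O(\lambda D/\ell). \tag{2}$$

### Straight pieces

**Lemma 8.** The straight pieces can be encoded in $O(k+n)$ bits in total.

*Proof.* In this proof, regard a wait as including its adjacent checkpoints.

If all long runs of a clean flight go east, then every north step within the flight leaves a debris visit. So $j$ varies by at most $\ell$. Likewise, if they all go north, then $i$ varies by at most $\ell$. In a clean wait, the steps alternate between east and north except at the crosses, of which there are at most $\ell$. So $i-j$ varies by at most $\ell+1$. In each case one of the functions
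$$\varphi\in\{J,\ I,\ I-J\}$$
varies by at most 3 over the cells of the piece.

Suppose first that the input and output are both cells. Using $O(1)$ bits, send the choice of $\varphi$ and the difference between its values at the output and the input. The decoder lists the marked cells that have the correct value of $\varphi$ and whose value of $I+J$ is at least that of the input, in increasing order of $I+J$. Send the index of the output in this list, in unary.

A path in tile $(i,j)$ has position $i-j$ or $i-j+1$. So for a first wait, the source block determines $I-J$ at the output up to $O(1)$ possibilities. We use the same code, with no lower limit on $I+J$. For a last wait, the input determines the target block up to $O(1)$ possibilities, and $O(1)$ bits suffice. This includes a pipe that consists of a single wait.

Charge each unary digit to the corresponding marked cell in the list. Along the piece, $I+J$ takes every intermediate value. Hence a piece that charges a cell meets the $7\times7$ square of cells centred there.

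Only $14\ell$ pipes meet this square, each in fewer than $14\ell$ consecutive tiles. Since pieces have at least $4\ell$ tiles, each pipe charges the cell $O(1)$ times. The unary digits therefore total $O(\ell m)=O(k)$. All other bits total $O(k+n)$. ∎

### Bent flights

**Lemma 9.** The bent flights can be encoded in $O(k+F\log\lambda)$ bits in total.

*Proof.* We divide the bent flights into groups in which the order of the inputs nearly determines the order of the outputs.

*Groups.* Let $f$ be a bent flight with bounding rectangle $R(f)=[u_1,u_2]\times[v_1,v_2]$. Its non-debris visits are crosses with distinct original pipes, so it has at most $n+\ell\le2n$ tiles. Both side lengths of $R(f)$ therefore lie in $[4\ell,2n]$.

Choose powers of two $A,B$ with
$$A<u_2-u_1\le2A,\qquad B<v_2-v_1\le2B.$$
Each is a multiple of $\ell$ and has $O(\lambda)$ possible values. Let $u_0$ be the least multiple of $A$ greater than $u_1$, and let $v_0$ be the least multiple of $B$ greater than $v_1$.

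The point $z=(u_0,v_0)$ lies in the interior of $R(f)$. The flight starts southwest of $z$ and ends northeast of $z$. In between, it passes through either the southeast or the northwest quadrant of $z$, which we call its *side*. A *group* consists of all bent flights with the same $A$, $B$, $z$ and side.

The input cell together with $A$ and $B$ determines $z$. So $O(\log\lambda)$ bits tell the decoder the group. Also $0<u_2-u_0<2A$ and $0<v_2-v_0<2B$, so the output cell together with $A$ and $B$ leaves $O(1)$ possibilities for $z$. Writing $s(G)$ for the number of distinct output cells in a group $G$, we get
$$\sum_G s(G)=O(\lambda^2m). \tag{3}$$

*Two orders.* Fix a group $G$ whose side is southeast. For the other side, interchange the two coordinates. The flights of $G$ lie on distinct pipes, because each of them crosses the line $u=u_0$.

Rank the flights in increasing lexicographic order of the pair $(J,I)$ of their input cells. Call this rank $\alpha(f)\in\{1,\dots,|G|\}$. Rank them also by the pair $(I,J)$ of their output cells, and call this rank $\beta(f)$. Break ties in a fixed way. We claim that
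$$\beta(f)\le\alpha(f)+3\ell. \tag{4}$$

Let $v^-$ be the coordinate of the south side of the input cell of $f$. Let $u^+$ be the coordinate of the east side of its output cell. The rectangle
$$S=[u_0,u^+]\times[v^-,v_0]$$
lies within an enlargement of $R(f)$ by at most $\ell$ rows and $\ell$ columns. Lemma 5 gives $\tau(S)\le3\ell$.

Suppose that $g\in G$ has $\alpha(g)\ge\alpha(f)$ and $\beta(g)\le\beta(f)$. Then $g$ lies in the region $v\ge v^-$, $u\le u^+$, and it passes southeast of $z$. So it enters $S$ from the west and leaves to the north. There are at most $3\ell$ such $g$. Every other $g$ with $\beta(g)\le\beta(f)$ has $\alpha(g)<\alpha(f)$. This proves (4).

*The code.* Let $\rho(f)$ be the least $\alpha$-rank among the flights of $G$ with the same input cell as $f$. The decoder knows $\rho(f)$. Only $2\ell$ pipes meet a cell, so
$$\rho(f)\le\alpha(f)<\rho(f)+2\ell. \tag{5}$$

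Number the output cells of $G$ from 1 to $s(G)$ in the $\beta$-order. Let $\kappa(y)$ be the number of the output cell of the flight with $\beta$-rank $y$. The function $\kappa$ is nondecreasing and has $s(G)-1$ jumps, each of size one. We send the integer
$$\delta(f)=\kappa(\beta(f))-\kappa(\rho(f)),$$
which determines the output.

A jump between $y$ and $y+1$ contributes to $|\delta(f)|$ in two cases.

- If $\rho(f)\le y<\beta(f)$, then (4) and (5) give $y<\beta(f)\le y+5\ell$. There are at most $5\ell$ such $f$.
- If $\beta(f)\le y<\rho(f)$, then $\beta(f)\le y<\alpha(f)$. Since $\alpha$ and $\beta$ are bijections, the number of $f$ with $\beta(f)\le y<\alpha(f)$ equals the number with $\alpha(f)\le y<\beta(f)$. By (4), this is at most $3\ell$.

Hence $\sum_{f\in G}|\delta(f)|\le8\ell\,s(G)$. By (3) and Lemma 7, the sum of $|\delta(f)|$ over all bent flights is $O(\lambda^2k)$.

To send $\delta(f)$, give its sign, the quotient of $|\delta(f)|$ by $\lceil\lambda^2\rceil$ in unary, and the remainder in binary. This takes $O(\log\lambda+|\delta(f)|/\lambda^2)$ bits. Summing over $f$ proves the lemma. ∎

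## 5. Bent flights are rare

Say that two flights on different pipes *cross* if some cross belongs to both. We first show that bent flights that start alike usually cross.

**Lemma 10.** Let $\eta\le\ell$. Consider $N\ge1$ bent flights on distinct pipes, each with at most $\eta$ debris visits. Suppose that they have the same input cell and that their first long runs have the same direction. Then at most $N(\eta-1)$ pairs of them fail to cross.

The same holds if they have the same output cell and their last long runs have the same direction.

*Proof.* Rotating the plane by $180^\circ$ and reversing the pipes reduces the second statement to the first. Interchanging the coordinates if necessary, assume that the first long runs go east. Let the input cell be $[u_0-\ell,u_0]\times[v_0-2\ell,v_0-\ell]$, and let
$$Q=\{(u,v):u\ge u_0,\ v\le v_0\}.$$

Each flight enters $Q$ from the west during its first long run. It makes at most $\ell$ north steps before its first long northward run, so that run begins in $Q$. The run has at least $4\ell$ tiles, so it leaves $Q$ to the north. Thus each pipe's whole passage through $Q$ lies within the given flight.

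For a flight $f$, let $S_f$ be the bounding rectangle of this passage. Lemma 5(b) gives $\tau(S_f)\le\eta$. The flight $f$ itself traverses $S_f$ from west to north.

If two flights do not cross, then one of them, say $g$, enters $Q$ further north and leaves $Q$ further west than the other, $f$. Then $g$ also traverses $S_f$ from west to north. For each $f$ there are at most $\eta-1$ such $g$. ∎

**Lemma 11.** $F=O\big(n+\sqrt\lambda\,D/\ell+k/\log\lambda\big)$.

*Proof.* A *link* is a pair $(f,f')$ in which $f$ is a bent flight and $f'$ is the next bent flight on the same pipe. There are at least $F-n$ links. Put $\eta=\ell/\sqrt\lambda$, and discard links in three rounds.

1. Discard a link if a wild piece lies between $f$ and $f'$. This removes at most $3D/\ell$ links.
2. Discard a link if $f$ or $f'$ has more than $\eta$ debris visits. This removes at most $2D/\eta=2\sqrt\lambda\,D/\ell$ links.
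3. In each remaining link, all pieces between $f$ and $f'$ are straight. Discard the link if their words from Lemma 8 have total length greater than $\frac14\log\lambda$. This removes $O((k+n)/\log\lambda)$ links.

Classify each surviving link $(f,f')$ by the following data:

- the output cell of $f$;
- the concatenation of the words between $f$ and $f'$;
- the direction of the last long run of $f$;
- the direction of the first long run of $f'$.

There are $O(m\lambda^{1/4})$ classes. By decoding, the first two items determine the input cell of $f'$.

Consider a class of $N\ge1$ links. They lie on distinct pipes, since two flights of one pipe cannot end in the same cell. Apply Lemma 10 to their first flights and to their second flights. For all but at most $2N(\eta-1)$ pairs of links, the first flights cross and the second flights also cross.

For such a pair, the cross shared by the first flights is repeated, so it is debris for both. Each first flight has at most $\eta$ debris visits, so there are at most $N\eta/2$ such pairs. Therefore
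$$\binom N2\le2N(\eta-1)+\frac{N\eta}2,$$
which gives $N\le5\eta$. By Lemma 7, the number of surviving links is
$$O(m\lambda^{1/4}\eta)=O(k\lambda^{-1/4})=O(k/\log\lambda).$$
Adding the discarded links proves the lemma. ∎

*Proof of Proposition 6.* Concatenate the words of each pipe. Given the source block, the decoder recognizes the end of the message and recovers the target block. So, for a fixed source block, the distinct messages form a prefix-free set and determine the target block. The source coding inequality [8, Chapter 5] shows that $nH_\ell(\pi)$ is at most the total length of the $n$ messages.

By (2) and Lemmas 8 and 9, this length is
$$O\big(k+n+\lambda D/\ell+F\log\lambda\big).$$
Now apply Lemma 11 and use $\sqrt\lambda\log\lambda=O(\lambda)$. ∎

## 6. Proof of Theorem 3

Write $\ell_0$ for the scale in the theorem, and put
$$\lambda=\log(n/\ell_0)\ge2,\qquad h=H_{\ell_0}(\pi),\qquad Z=k+n+X/\ell_0.$$
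Then $h\le\lambda+1\le2\lambda$. Since $k\le K$, it suffices to prove $Z=\Omega(nh^2/\lambda)$.

Let $C\ge1$ be the constant in Proposition 6. The desired bound is immediate if $k>\lambda n$ or if $h\le8C\sqrt\lambda$. Assume that neither holds.

Consider the scales $\ell=2^j\ell_0$ for integers $0\le j\le h/2$. There are at least $h/2$ of them. Each is at most $n$ and satisfies (1).

Merging target blocks in pairs loses at most one bit of conditional entropy, and merging source blocks loses none. So $H_{2\ell}(\pi)\ge H_\ell(\pi)-1$, and each of our scales has $H_\ell(\pi)\ge h/2$.

There are at most $2k$ finite runs. A run of length $d$ is short only when $\ell>d/4$, and the sum of $d/\ell$ over all such powers of two is less than 8. By Lemma 4, repeated crosses account for at most $3X$ visits. Summing over our scales gives
$$\sum_\ell\frac{D_\ell}{\ell}\le16k+\frac{6X}{\ell_0}\le16Z.$$
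Some scale therefore has $D_\ell/\ell\le32Z/h$. At this scale, Proposition 6 gives
$$\frac{nh}2\le C\Big(k+n\log\lambda+\frac{32\lambda Z}h\Big).$$
Here $k\le2\lambda Z/h$ and $C\log\lambda\le2C\sqrt\lambda\le h/4$. Hence $nh/4\le34C\lambda Z/h$, as required. ∎

## 7. Proofs of Theorems 1 and 2

Put $r=n^2/(n+X)$, so that $r\le n$.

### The lower bound in Theorem 2

Let $\pi$ be spread, and let $\ell\in[n^{2/3},n]$ be a power of two. Each pair consisting of a source block and a target block has probability at most $9\ell^2/n^2$. There are at most $2n/\ell$ source blocks. Therefore
$$H_\ell(\pi)\ge\log\frac{n^2}{9\ell^2}-\log\frac{2n}\ell\ge\log\frac n\ell-5. \tag{6}$$

Suppose that $r$ exceeds a sufficiently large constant $r_0$. Let $\ell$ be the least power of two with $\ell\ge n/r^{1/3}$. Then
$$n^{2/3}\le\ell\le n/4,\qquad \log(n/\ell)\ge\tfrac13\log r-1,\qquad X/\ell\le n.$$
Theorem 3 and (6) give $M(\pi,X)+2n=\Omega(n\log r)$. If $r_0$ is large enough, it follows that $M(\pi,X)=\Omega(n\log r)$.

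If $r\le r_0$, we need only $M(\pi,X)=\Omega(n)$. Let $\ell$ be the least power of two with $\ell\ge n^{2/3}$. A spread permutation has at most $(2n/\ell)(9\ell^2/n)\le36n^{2/3}$ fixed points. Every other element makes at least one move. ∎

### The upper bound in Theorem 2

We combine recursive splitting, using the splitters of [2], with the five-move construction of [2]. We need two published facts.

- Every 321-avoiding permutation has a simple tangle with at most one move per path [1, Theorem 1].
- Every permutation has a tangle with at most five moves per path [2, Theorem 1].

Start with the single interval $\{1,\dots,n\}$. In one round, halve each current interval as evenly as possible. Send each path to the half containing its target, preserving the order of the paths sent to the same half. This rearrangement is a union of two increasing subsequences, so it avoids 321 and costs at most one move per path.

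Perform $s$ rounds. Two paths can swap only in the round that separates them, and then at most once and only if they form an inversion of $\pi$. The resulting intervals have sizes $b\le\lceil n/2^s\rceil$.

Finish each interval with at most five moves per path. A move within an interval of size $b$ contains at most $b-1$ swaps, so this last stage has at most $\frac52n^2/2^s$ swaps in all. The whole tangle has at most $s+5$ moves per path and excess at most $\frac52n^2/2^s$. If $2^s\ge n$, the last stage is unnecessary and the tangle is simple.

If $X<n$, take $s=\lceil\log n\rceil$. Otherwise, take the least $s\ge0$ with $2^s\ge3n^2/X$. In both cases the excess is at most $X$, and $s+5=O(\log(2+r))$. ∎

### Spread permutations and Theorem 1

Let $\pi$ be uniformly random. Fix a power of two $\ell\in[n^{2/3},n]$ and two $\ell$-blocks, and put $t=\lceil9\ell^2/n\rceil$. The probability that at least $t$ elements of the first block map into the second is at most
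$$\binom\ell t\Big(\frac\ell n\Big)^t\le\Big(\frac{e\ell^2}{nt}\Big)^t\le3^{-9n^{1/3}}.$$
There are $O(n^{2/3})$ choices of $\ell$ and the two blocks. So $\pi$ is spread with probability $1-o(1)$. Theorem 1 now follows from Theorem 2 with $X=0$. ∎

For explicit examples, number the positions from 0.

- **Bit reversal**, where $n$ is a power of two. For a power of two $\ell\ge\sqrt n$, a source block and a target block prescribe disjoint sets of $\log(n/\ell)$ bits each. Exactly $\ell^2/n$ elements satisfy both prescriptions.
- **Matrix transposition**, $aq+b\mapsto bq+a$, where $n=q^2$ and $0\le a,b<q$. For $\ell\ge q$, a source block allows at most $3\ell/q$ values of $a$, and a target block allows at most $3\ell/q$ values of $b$. At most $9\ell^2/n$ elements satisfy both restrictions.

Both permutations are spread, so every simple tangle for either has $\Omega(n\log n)$ corners.

## 8. Remarks

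The lower bound uses only the tiling and its number $2k$ of boundary edges. It therefore also shows that, in every reduced pipe dream of a spread permutation, the union of the crosses has perimeter $\Omega(n\log n)$.

We have not determined the leading constant in Theorem 1. The other two questions of [1], on the computational complexity of minimizing corners exactly with or without simplicity, are not settled here.
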